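\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Unique Games on High Dimensional Expanders:\\ Urns, Eigenstrips, and the Basic SDP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bafna, Hopkins, Kaufman, and Lovett (SODA 2022) gave an algorithm for affine unique games on higher order random walks of two-sided local-spectral expanders, with guarantees governed by the stripped threshold rank of the walk. Their proof repeatedly rounds a high-degree sum-of-squares relaxation. We give a short, self-contained proof that rounds the basic semidefinite program once. The main idea is to analyze the SDP vectors of an optimal assignment, which the algorithm never needs to know. The required spectral theory follows from one lemma, which describes any product of up and down operators by an urn process.

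The proof also improves the bounds. On a $k$-dimensional walk of stripped threshold rank $R$, the value found rises from $\Omega(\eps^3/\binom{k}{R}^2)$ to $\Omega(1/\binom{k}{R-1})$, and the exponent of the running time becomes an absolute constant.
\end{abstract}

\section{Introduction}

The higher order random walks (HD-walks) of Kaufman and Mass \cite{KM}, run on the two-sided local-spectral expanders of Dinur and Kaufman \cite{DK}, form a large family of graphs modeled on the Johnson graphs. These graphs typically have many large eigenvalues. Unique games algorithms that rely on expansion \cite{AKKSTV,MM} or on threshold rank \cite{ABS,BRS} are therefore of little help on them. Bafna, Hopkins, Kaufman, and Lovett (BHKL) \cite{BHKL} showed that affine unique games on HD-walks are nevertheless easy. The eigenvalues fall into a few narrow strips, and what matters is the number of large strips, the \emph{stripped threshold rank} (ST-rank).

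Their proof is long. It develops a theory of approximate eigendecompositions, characterizes non-expanding sets, and derives that characterization again in the sum-of-squares (SoS) proof system. It then applies the framework of Bafna, Barak, Kothari, Schramm, and Steurer (BBKSS) \cite{BBKSS}, with its potential functions, polynomial approximations of step functions, and iterated rounding. We give a proof that needs none of this machinery.

\subsection{Contributions}

\paragraph{Eigenstripping:} We show that a product of up and down operators is close to a mixture of down-up walks, with weights given by an urn process. This determines the spectrum of every HD-walk in a few lines. The two main expansion theorems of BHKL follow as well.

\paragraph{Playing Unique Games:} We solve the basic SDP, round it inside every link of one level, and merge the results according to a random order of the links. The only outside tools are standard linear algebra and the fact that SDPs can be solved in polynomial time.

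\section{Our Results}

Definitions are collected in Sections~\ref{sec:prelims} and~\ref{sec:spectra}. Let $M$ be a complete $k$-dimensional HD-walk of weight $w$ and height $h$ on a $d$-dimensional two-sided $\gamma$-local-spectral expander $X$. Suppose $d>k$ and $\gamma\le w^{-1}2^{-\Omega(k+h)}$. Fix $\eps\in(0,.01)$ and let $R=R_{1-32\eps}(M)$ be the ST-rank. The main theorem of BHKL \cite[Theorem 10.1]{BHKL} says that, given an affine unique game on $M$ of value at least $1-\eps$, one can find an assignment of value $\Omega(\eps^3/\binom kR^2)$ in time $|X(k)|^{\widetilde O(\binom kR/\eps)}$. We prove the following.

\begin{theorem}[Playing Unique Games on HD-walks]\label{thm:main}
There is a deterministic polynomial-time algorithm with the following guarantee. Let $M$ be a complete $k$-dimensional HD-walk of weight $w$ and height $h$ on a $d$-dimensional two-sided $\gamma$-local-spectral expander, where $1\le k<d$ and $\gamma\le w^{-1}2^{-9(k+h)}$. Let $\eps\in(0,.01)$ and $R=R_{1-32\eps}(M)$. Given an affine unique game on $M$ of value at least $1-\eps$, the algorithm outputs an assignment of value at least
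\[
\frac{1}{200\binom{k}{R-1}}.
\]
Moreover, either $\binom k{R-1}\le\binom kR$ or every assignment has value at least $.08$.
\end{theorem}

The last sentence shows that Theorem~\ref{thm:main} contains the theorem of BHKL. The running time is a fixed polynomial in $|X(k)|$, the alphabet size, and the bit length of the weights. (The bound of BHKL suppresses the last two.)

Along the way we recover eigenstripping (Theorem~\ref{thm:strips}), the formula for the expansion of links (Theorem~\ref{thm:links}), and the $\ell_2$-characterization of expansion (Theorem~\ref{thm:l2}). The last two are not needed for Theorem~\ref{thm:main}.

\section{Proof Overview}

The SDP provides, for each pair of vertices $u,z$, a distribution $p_{uz}$ that guesses the difference $x_u-x_z$ of their labels. Let $x^*$ be an optimal assignment and put
\[
K(u,z)=p_{uz}(x^*_u-x^*_z).
\]
This is the Gram matrix of a family of unit vectors $F(u)$, and it is close to $1$ on a typical edge. Hence $F$ lies mostly in the top $r+1=R$ strips. Those strips consist of functions lifted from $X(r)$, and it follows that $K$ averages $\Omega(1/\binom kr)$ inside $r$-links. In other words, sampling from $p_{uz}$ for a root $z$ in a link recovers a shift of $x^*$ on an $\Omega(1/\binom kr)$ fraction of that link.

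The algorithm cannot tell which of these labels are right, and it does not have to. It lets half of the vertices play a best response to the sampled labels. A best response does at least as well as the shift of $x^*$ would.

This is what removes SoS. The analysis of \cite{BBKSS,BHKL} compares two independent samples from a pseudodistribution. Every step, such as discarding the vertices with many violated edges, must then be expressed by low-degree polynomials. Here one of the two samples is an actual assignment, and that step is Markov's inequality.

\section*{Organization}
Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:spectra} computes the spectra of HD-walks and Section~\ref{sec:expansion} treats their expansion. Section~\ref{sec:ug} proves Theorem~\ref{thm:main}.

\section{Related Work}\label{sec:related}

\paragraph{Higher Order Random Walks:} Lemma~\ref{lem:garland} is standard \cite{KO,DDFH}, and we include its proof. Using it to move down operators past up operators is the method of Dikstein, Dinur, Filmus, and Harsha \cite{DDFH}, of Alev, Jeronimo, and Tulsiani \cite{AJT}, and of BHKL. The exact form of this calculus goes back to Stanley's differential posets \cite{Stanley}. Our urn is a way of keeping its books. The use of an orthogonal decomposition into levels follows Kaufman and Oppenheim \cite{KO}. Strips of width linear in $\gamma$ are due to Zhang (as reported in \cite{BHKL}). Gaitonde, Hopkins, Kaufman, Lovett, and Zhang \cite{GHKLZ} simplified that part of the argument and extended the structural results to posets, leaving the algorithm as it was.

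\paragraph{Unique Games:} Passing from correlation on edges to correlation of distant SDP vectors, and rounding from a root, come from Arora et al.\ \cite{AKKSTV}. Comparing two assignments up to a shift, and solving the game link by link, come from BBKSS. The choice of the level by ST-rank is due to BHKL. Reasoning about a hidden optimal assignment is familiar from spectral algorithms \cite{Kolla}, and our merging step is min-wise hashing \cite{Broder}. What we add is the use of the hidden assignment, together with a best response, in place of the SoS potential.

Bafna and Minzer \cite{BM} extend the SoS framework to obtain soundness independent of $k$ on walks of constant depth, even for low completeness, at a larger running time. We do not recover their results. Also, since our analysis uses a good assignment, it does not bound the integrality gap of the SDP.

\section{Preliminaries and Notation}\label{sec:prelims}

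\subsection{Local-Spectral Expanders and Higher Order Random Walks}

A $d$-dimensional weighted complex is given by a distribution $\Pi_d$ on $d$-element sets. Let $\Pi_i$ be the law of a uniformly random $i$-subset of a sample from $\Pi_d$, let $X(i)$ be its support, and let $C_i=L^2(X(i),\Pi_i)$. For $\sigma\in X(i)$ with $i\le d-2$, the \emph{graph of $\sigma$} gives each pair $\{a,b\}$ outside $\sigma$ the weight $\Pi_{i+2}(\sigma\cup\{a,b\})$. The complex is a \emph{two-sided $\gamma$-local-spectral expander} if, in each of these graphs, the random walk has norm at most $\gamma$ on functions of mean zero.

The up operator $U_i:C_i\to C_{i+1}$ sends $f$ to the function whose value at $y$ is the average of $f$ over the $i$-subsets of $y$. The down operator $D_{i+1}$ is its adjoint. Both are contractions. Write $U^k_i=U_{k-1}\cdots U_i$ and $D^k_i=(U^k_i)^*$.

Fix $1\le k\le d$. For $\tau\in X(i)$, the \emph{link} $X_\tau$ is the set of $u\in X(k)$ containing $\tau$. We write $u\sim X_\tau$ for $\Pi_k$ conditioned on $X_\tau$. Then
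\begin{equation}\label{eq:link}
D^k_if(\tau)=\E_{u\sim X_\tau}f(u),\qquad \Pi_k(X_\tau)=\binom ki\Pi_i(\tau),\qquad \one_{X_\tau}=\binom ki U^k_i\one_\tau .
\end{equation}

\begin{definition}[HD-walk]
A \emph{word} is a composition of up and down operators. A $k$-dimensional \emph{HD-walk} is a combination $M=\sum_Y\alpha_YY$ of words $Y:C_k\to C_k$, with $\sum_Y\alpha_Y=1$, that is self-adjoint and has non-negative entries. Its \emph{weight} is $w=\sum_Y|\alpha_Y|\ge1$. Its \emph{height} $h$ is the largest number of down operators in one of its words. It is \emph{complete} if, for infinitely many $n$, the same combination has non-negative entries on the complete complex on $n$ vertices with uniform weights.
\end{definition}

From now on $X$ is a two-sided $\gamma$-local-spectral expander with $\gamma\le 2^{-k}k^{-2}$, and $M$ is a $k$-dimensional HD-walk on $X$. Errors are measured by
\[
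\kappa=w(h+k)^2\gamma\qquad\text{and}\qquad \eta=(k+1)2^k\kappa .
\]

\subsection{Affine Unique Games}

The edges of $M$ are the ordered pairs of $k$-faces, with the symmetric distribution $\mu(u,v)=\Pi_k(u)M(u,v)$. An \emph{affine unique game} on $M$ has an alphabet $\Sigma=\mathbb Z_m$ and a constraint $x_u-x_v=s_{uv}$ on each edge, where $s_{vu}=-s_{uv}$ for $u\ne v$. The value $\val(x)$ of an assignment $x\in\Sigma^{X(k)}$ is the $\mu$-weight of the constraints it satisfies. The value of the game is $\max_x\val(x)$. A loop $(u,u)$ is satisfied either by all assignments or by none.

\section{The Spectra of HD-walks}\label{sec:spectra}

In this section we put every word into a normal form and read off the spectrum of $M$. Local-spectral expansion is used only in the first lemma.

\begin{lemma}[\cite{KO,DDFH}]\label{lem:garland}
We have $D_1U_0=I$, and for $1\le i<d$,
\[
\Big\|D_{i+1}U_i-\tfrac1{i+1}I-\tfrac i{i+1}U_{i-1}D_i\Big\|\le\tfrac i{i+1}\gamma .
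\]
Moreover, $\norm{D_i\one_\tau}^2\le\gamma\norm{\one_\tau}^2$ for all $\tau\in X(i)$, and $|X(i-1)|\le i\gamma|X(i)|$.
\end{lemma}

\begin{proof}
The identity $D_1U_0=I$ is immediate. Two independent random $i$-subsets of $y\sim\Pi_{i+1}$ coincide with probability $1/(i+1)$. Otherwise they are $\sigma\cup a$ and $\sigma\cup b$, where $\sigma\sim\Pi_{i-1}$ and $(a,b)$ is a random edge in the graph of $\sigma$. Thus
\[
\norm{U_if}^2=\tfrac1{i+1}\norm f^2+\tfrac i{i+1}\E\big[f(\sigma\cup a)f(\sigma\cup b)\big].
\]
If $a$ and $b$ are instead independent given $\sigma$, the last expectation becomes $\norm{D_if}^2$. By the expansion of the graph of $\sigma$, the two expectations differ by at most $\gamma\norm f^2$. This proves the norm bound, since the operator is self-adjoint.

For $f=\one_\tau$ the expectation in the display vanishes. So $\norm{D_i\one_\tau}^2\le\gamma\norm{\one_\tau}^2$, and the diagonal entries of $D_{i+1}U_i$ equal $1/(i+1)$. Hence $|X(i-1)|/i=\tr(D_iU_{i-1})=\tr(U_{i-1}D_i)\le\gamma|X(i)|$.
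\end{proof}

\subsection{The Urn}

Given a word $Y:C_a\to C_b$, start with an urn of $a$ red tokens and read the operators of $Y$ in the order in which they are applied. Each up operator adds a white token. Each down operator removes a uniformly random token. Let $J_Y$ be the number of red tokens left at the end.

\begin{lemma}[Normal Form]\label{lem:urn}
If $Y:C_a\to C_b$ has $p$ up operators and $q$ down operators, then
\[
\Big\|Y-\sum_j\Pr[J_Y=j]\,U^b_jD^a_j\Big\|\le pq\,\gamma .
\]
\end{lemma}

\begin{proof}
An \emph{inversion} is a pair consisting of an up operator and a down operator applied after it. There are at most $pq$ inversions. We show by induction on their number that the error is at most $\gamma$ per inversion. If there are none, then $Y=U^b_jD^a_j$ for some $j$, and $J_Y=j$.

Otherwise $Y=Y_2D_{i+1}U_iY_1$ for some $i$. By Lemma~\ref{lem:garland}, $Y$ is within $\gamma$ of
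\[
\tfrac1{i+1}\,Y_2Y_1+\tfrac i{i+1}\,Y_2U_{i-1}D_iY_1,
\]
where the second term is absent if $i=0$. Both of these words have fewer inversions. The urn obeys the same rule exactly. Indeed, add a white token to $i$ tokens and then remove a random one. With probability $1/(i+1)$ nothing has changed, and otherwise a random old token has been replaced by a white one.
\end{proof}

Define
\[
\beta_j=\sum_Y\alpha_Y\Pr[J_Y=j],\qquad \lambda_i=\sum_{j=0}^k\beta_j\frac{\binom ji}{\binom ki}.
\]
Given $J_Y$, the surviving red tokens form a uniformly random subset. So $\lambda_i$ is the $\alpha$-weighted probability that $i$ specified tokens all survive.\footnote{For a single word this probability is $\prod_s(1-i/\ell_s)_+$, where the $s$th down operator acts on level $\ell_s$. These are the approximate eigenvalues of \cite{BHKL}.} Applying Lemma~\ref{lem:urn} to the words $Y$ and $YU^k_i$ gives
\begin{align}
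M&=\sum_j\beta_jU^k_jD^k_j+\Gamma, &&\norm\Gamma\le\kappa,\label{eq:mix}\\
MU^k_i&=\lambda_iU^k_i+\sum_{j<i}c_{ij}U^k_jD^i_j+\Gamma_i, &&\norm{\Gamma_i}\le\kappa,\label{eq:tri}
\end{align}
for some scalars $c_{ij}$.

\begin{lemma}\label{lem:complete}
If $M$ is complete, then $\beta$ is a probability vector. Consequently $1=\lambda_0\ge\dots\ge\lambda_k\ge0$ and $\lambda_i\le1-(1-\beta_k)i/k$.
\end{lemma}

\begin{proof}
Clearly $\sum_j\beta_j=1$. On the complete complex, the up and down operators act on probability densities by adding and deleting a uniformly random vertex. Start this process from a fixed $k$-set $u$. As $n\to\infty$, the probability that a vertex of $u$ is ever added back tends to $0$. The number of vertices of $u$ left after $Y$ therefore converges in law to $J_Y$. Thus $\beta_j$ is the limit of $\sum_{v:|u\cap v|=j}M(v,u)$, which is non-negative for infinitely many $n$. Finally, $\binom ji/\binom ki$ is non-increasing in $i$, and is at most $1-i/k$ when $j<k$.
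\end{proof}

\subsection{Eigenstripping and ST-Rank}

The images $W_i=U^k_iC_i$ form a chain $W_0\subseteq\dots\subseteq W_k=C_k$. Let $Q_i$ be the orthogonal projection onto $W_i$, and let $P_i=Q_i-Q_{i-1}$, with $Q_{-1}=0$. The $P_i$ are mutually orthogonal projections that sum to $I$.

\begin{lemma}\label{lem:lift}
Let $\rho_i=\binom ki^{-1}-k^2\gamma$. Then $\rho_i\ge\frac12\binom ki^{-1}$, and for all $g\in C_i$ and $f\in C_k$,
\[
\norm{U^k_ig}^2\ge\rho_i\norm g^2,\qquad\norm{D^k_if}^2\ge\rho_i\norm{Q_if}^2 .
\]
\end{lemma}

\begin{proof}
The first claim holds because $k^2\gamma\le2^{-k}$ and $\binom ki\le2^{k-1}$. Apply Lemma~\ref{lem:urn} to $D^k_iU^k_i$. All $i$ red tokens survive with probability $1/\binom ki$, which is therefore the coefficient of $I$. The other terms $U^i_jD^i_j$ are positive semidefinite. So $D^k_iU^k_i\succeq\rho_iI$, and every singular value of $U^k_i$ is at least $\sqrt{\rho_i}$. Its adjoint $D^k_i$ vanishes on $W_i^\perp$ and has the same singular values on $W_i$.
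\end{proof}

\begin{theorem}[Eigenstripping]\label{thm:strips}
Every HD-walk satisfies $\big\|M-\sum_i\lambda_iP_i\big\|\le\eta$.
\end{theorem}

\begin{proof}
Let $\Delta=M-\sum_i\lambda_iP_i$, and let $f$ lie in the range of $P_i$. By Lemma~\ref{lem:lift}, $f=U^k_ig$ with $\norm g\le2^k\norm f$. By \eqref{eq:tri}, $\Delta f=Mf-\lambda_if$ is a vector in $W_{i-1}$ plus $\Gamma_ig$. Hence $\norm{P_\ell\Delta P_i}\le2^k\kappa$ for all $\ell\ge i$. Since $\Delta$ is self-adjoint, the same holds for $\ell<i$. All blocks of this $(k+1)\times(k+1)$ block matrix have norm at most $2^k\kappa$, so $\norm\Delta\le\eta$.
\end{proof}

In particular, an eigenvector $f$ with eigenvalue $\theta$ satisfies $\sum_i(\theta-\lambda_i)^2\norm{P_if}^2\le\eta^2\norm f^2$. So it is concentrated on the levels whose $\lambda_i$ is close to $\theta$. Equation~\eqref{eq:tri} also shows that the spaces $U^k_i\ker D_i$ of \cite{DDFH} are approximate eigenspaces, since its middle sum vanishes on $\ker D_i$.

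Now let $M$ be complete and $k<d$. List the eigenvalues of $M$ in decreasing order. The \emph{$i$th strip} consists of those in positions $|X(i-1)|+1,\dots,|X(i)|$, where $|X(-1)|=0$. Every strip is non-empty by Lemma~\ref{lem:garland}. By Lemma~\ref{lem:lift}, $Q_i$ has rank $|X(i)|$. Theorem~\ref{thm:strips} and Weyl's inequality therefore place the $i$th strip inside $[\lambda_i-\eta,\lambda_i+\eta]$.

\begin{definition}[Stripped Threshold Rank \cite{BHKL}]
$R_\delta(M)$ is the number of strips containing an eigenvalue larger than $\delta$.\footnote{BHKL take $\gamma$ small enough that the intervals are disjoint, and then the definitions agree. No convention about overlapping intervals affects Theorem~\ref{thm:main}. In its non-trivial case, $\lambda_i-\lambda_{i+1}\ge(\lambda_i-\beta_k)/k>2\eta$ for every strip $i$ that is counted.}
\end{definition}

For $\delta<1$ and $r=R_\delta(M)-1$, the strips counted are $0,\dots,r$, so
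\begin{equation}\label{eq:rank}
\lambda_r\ge\delta-\eta\qquad\text{and}\qquad\lambda_i\le\delta+\eta\quad\text{for }i>r.
\end{equation}

\section{Expansion of HD-walks}\label{sec:expansion}

The algorithm needs one fact about expansion: from almost every vertex of an $i$-link, the walk stays in the link with probability about $\lambda_i$ or more.

\begin{lemma}\label{lem:stay}
Let $M$ be complete and $\tau\in X(i)$ with $i\le k$. There is a function $e_\tau\ge0$ with $\E_{u\sim X_\tau}e_\tau(u)\le\kappa$ such that $M\one_{X_\tau}(u)\ge\lambda_i-e_\tau(u)$ for all $u\in X_\tau$.
\end{lemma}

\begin{proof}
From $u\in X_\tau$, the walk $U^k_jD^k_j$ keeps a random $j$-subset of $u$. This subset contains $\tau$ with probability $\binom ji/\binom ki$, and in that case the walk stays in $X_\tau$. Since $\beta_j\ge0$, equation~\eqref{eq:mix} gives the inequality with $e_\tau=|\Gamma\one_{X_\tau}|$. By Cauchy--Schwarz, $\ip{e_\tau}{\one_{X_\tau}}\le\kappa\norm{\one_{X_\tau}}^2$.
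\end{proof}

The rest of this section recovers the expansion theorems of BHKL and is not used later. Write $\phi(S)=1-\ip{\one_S}{M\one_S}/\norm{\one_S}^2$ for the edge expansion of $S\subseteq X(k)$.

\begin{theorem}[Expansion of Links]\label{thm:links}
If $i\le k<d$ and $\tau\in X(i)$, then $|\phi(X_\tau)-(1-\lambda_i)|\le\eta$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:urn}, $D^k_iMU^k_i$ is within $\kappa$ of $\lambda_i\binom ki^{-1}I+\sum_{j<i}c_jU^i_jD^i_j$, where $\sum_j|c_j|\le w$. For $j<i$, Lemma~\ref{lem:garland} gives $0\le\ip{\one_\tau}{U^i_jD^i_j\one_\tau}\le\gamma\norm{\one_\tau}^2$. By \eqref{eq:link},
\[
1-\phi(X_\tau)=\binom ki\frac{\ip{\one_\tau}{D^k_iMU^k_i\one_\tau}}{\norm{\one_\tau}^2},
\]
which is within $\binom ki(\kappa+w\gamma)\le\eta$ of $\lambda_i$.
\end{proof}

\begin{theorem}[Pseudorandom Sets Expand]\label{thm:l2}
Let $M$ be complete. Let $\delta\ge0$ and $r\le k$ satisfy $\lambda_i\le\delta+\eta$ for all $i>r$, as in \eqref{eq:rank}. If $S$ has density $\alpha$ and $\Var(D^k_i\one_S)\le\eps_i\alpha$ for $1\le i\le r$, then
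\[
\phi(S)\ge(1-\alpha)(1-\delta)-\sum_{i=1}^r(\lambda_i-\delta)_+\binom ki\eps_i-3\eta .
\]
\end{theorem}

\begin{proof}
Let $f=\one_S-\alpha$, so that $\norm f^2=\alpha(1-\alpha)$ and $P_0f=0$. By Theorem~\ref{thm:strips},
\[
\ip{\one_S}{M\one_S}=\alpha^2+\ip f{Mf}\le\alpha^2+\delta\norm f^2+\sum_{i=1}^r(\lambda_i-\delta)_+\norm{P_if}^2+2\eta\alpha .
\]
Lemma~\ref{lem:lift} gives $\norm{P_if}^2\le\norm{Q_if}^2\le\binom ki(\eps_i+k^2\gamma)\alpha$. Substitute this, use $2^kk^2\gamma\le\eta$, and divide by $\alpha$.
\end{proof}

\section{Playing Unique Games on HD-Walks}\label{sec:ug}

We now prove Theorem~\ref{thm:main}. Its hypothesis on $\gamma$ implies
\[
\eta\le t:=\frac1{100k},
\]
because $200n^4\le2^{8n}$ for $n=k+h\ge1$. This is all we use about $\gamma$, and it implies the standing assumption $\gamma\le2^{-k}k^{-2}$.

\subsection{The Algorithm}

Consider the following shift-invariant form of the basic SDP. Its variables are probability distributions $p_{uv}$ on $\Sigma$, one for each $u,v\in X(k)$.
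\begin{align*}
\text{Maximize}\quad&\E_{(u,v)\sim\mu}p_{uv}(s_{uv})\\
\text{subject to}\quad&p_{uu}(0)=1\text{ for all }u,\\
&\big(p_{uv}(a-b)\big)_{(u,a),(v,b)}\text{ is symmetric and positive semidefinite.}
\end{align*}
An assignment $x$ gives a solution of value $\val(x)$, in which $p_{uv}$ is the point mass at $x_u-x_v$. Its matrix has entries $\one[a-x_u=b-x_v]$ and is positive semidefinite.

For an assignment $x^\tau$ to a link $X_\tau$, let $\val_\tau(x^\tau)$ be the $\mu$-weight of the edges inside $X_\tau$ that it satisfies. The algorithm runs the following steps for each $r=0,\dots,k$ and returns the best assignment found.

\begin{enumerate}
\item \textbf{Solve.} Find a feasible SDP solution within $t$ of the optimum.\footnote{This takes polynomial time by the ellipsoid method \cite{GLS}. Exact feasibility is not an issue: the solution with $p_{uv}$ uniform for $u\ne v$ remains feasible under every perturbation that respects the linear equations and has entries at most $1/(|X(k)||\Sigma|)$ in absolute value.}
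\item \textbf{Round in links.} For each $\tau\in X(r)$ and each root $z\in X_\tau$, do the following. For $v\in X_\tau$, let the \emph{best response} $y_v$ be a label $b$ maximizing
\[
\sum_{u\in X_\tau\setminus\{v\}}\mu(u,v)\,p_{uz}(b+s_{uv}).
\]
Label each $u\in X_\tau$ independently, by $y_u$ with probability $1/2$ and by a sample from $p_{uz}$ otherwise. Among all roots, keep the assignment $x^\tau$ with the largest $\val_\tau$.
\item \textbf{Merge.} Order $X(r)$ uniformly at random. Set $x_u=x^\tau_u$, where $\tau$ is the first $r$-subset of $u$ in this order.
\end{enumerate}

We fix the random choices by the method of conditional expectations. In Step 2 the labels are independent, so this is immediate. For Step 3, see the proof of Lemma~\ref{lem:merge}. Since $|X(0)|<\dots<|X(k)|$, the running time is polynomial.

\subsection{Analysis of the Algorithm}

Fix an assignment $x^*$ with $\val(x^*)\ge1-\eps$. Define
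\[
K(u,z)=p_{uz}(x^*_u-x^*_z),\qquad a_\tau(u)=\sum_{\substack{v\in X_\tau\\ x^*\text{ satisfies }(u,v)}}M(u,v).
\]
Note that $0\le K\le1$. The first two lemmas hold for every $r$.

\begin{lemma}[Rounding]\label{lem:round}
For every $\tau\in X(r)$,
\[
\val_\tau(x^\tau)\ge\frac14\,\Pi_k(X_\tau)\E_{u,z\sim X_\tau}\big[a_\tau(u)K(u,z)\big].
\]
\end{lemma}

\begin{proof}
Fix a root $z$. An edge $(u,v)$ with $u\ne v$ is satisfied if $v$ takes the label $y_v$ and $u$ samples the label $y_v+s_{uv}$. This happens with probability $\frac14p_{uz}(y_v+s_{uv})$. By the choice of $y_v$, the $\mu$-weighted sum of these probabilities does not increase if we replace each $y_v$ by $x^*_v-x^*_z$. After this replacement, an edge satisfied by $x^*$ contributes
\[
\tfrac14\,p_{uz}(x^*_v-x^*_z+s_{uv})=\tfrac14K(u,z).
\]
A loop satisfied by $x^*$ is satisfied with probability $1\ge\frac14K(u,z)$. So the expected weight satisfied is at least $\frac14\sum_{u\in X_\tau}\Pi_k(u)a_\tau(u)K(u,z)$. The best root does at least as well as a root $z\sim X_\tau$.
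\end{proof}

\begin{lemma}[Merging]\label{lem:merge}
$\displaystyle\val(x)\ge\frac1{2\binom kr}\sum_{\tau\in X(r)}\val_\tau(x^\tau)$.
\end{lemma}

\begin{proof}
Let $(u,v)$ be an edge, and let $N\le2\binom kr$ be the number of $r$-faces contained in $u$ or in $v$. Each $\tau\subseteq u\cap v$ comes first among these faces with probability $1/N$. These events are disjoint for different $\tau$, and on such an event $x$ agrees with $x^\tau$ at both $u$ and $v$. Let $Z$ be the sum of $\mu(u,v)\one[\tau\text{ comes first}]$ over all $\tau$ and all edges $(u,v)$ inside $X_\tau$ satisfied by $x^\tau$. Then $\val(x)\ge Z$, and $\E Z$ is at least the claimed bound.

Given an initial segment of the order, each indicator has conditional expectation $0$, $1$, or $1/N$. We can therefore build the order one face at a time so that $Z\ge\E Z$.
\end{proof}

It remains to show that $K$ is large inside links of the right level.

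\begin{proposition}\label{prop:corr}
Let $r=R_{1-32\eps}(M)-1$ and suppose $\beta_k\le.1$. Then $r<k/2$, and
\[
\E_{\tau\sim\Pi_r}\ \E_{u,z\sim X_\tau}\big[a_\tau(u)K(u,z)\big]\ge\frac1{25\binom kr}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\beta_k>.1$. The operators $U^k_jD^k_j$ are positive semidefinite and $\beta_j\ge0$, so \eqref{eq:mix} gives $M(u,u)\ge\beta_k-\kappa\ge.09$ for every $u$. Thus the loops have weight at least $.09$, of which $x^*$ violates less than $.01$. Every assignment then has value at least $.08$.

Otherwise take $r=R-1$. Lemmas~\ref{lem:round} and~\ref{lem:merge}, the identity $\Pi_k(X_\tau)=\binom kr\Pi_r(\tau)$, and Proposition~\ref{prop:corr} give
\[
\val(x)\ge\frac18\E_{\tau\sim\Pi_r}\ \E_{u,z\sim X_\tau}\big[a_\tau(u)K(u,z)\big]\ge\frac1{200\binom kr}.
\]
Finally, $\binom kr\le\binom k{r+1}$ because $r<k/2$.
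\end{proof}

\subsection{Proof of Proposition~\ref{prop:corr}}

By \eqref{eq:rank}, $\lambda_r\ge1-32\eps-t\ge.67$. By Lemma~\ref{lem:complete}, $\lambda_i\le1-.9i/k$ for all $i$. Hence $r<k/2$. The same two facts show that the gap $g=1-\lambda_{r+1}$ satisfies
\begin{equation}\label{eq:gap}
g\ge32\eps-t\qquad\text{and}\qquad g\ge.9/k=90t .
\end{equation}

The matrix $K$ is the principal submatrix of the SDP matrix on the indices $(u,x^*_u)$, and its diagonal entries are $1$. So $K(u,z)=F(u)\cdot F(z)$ for some unit vectors $F(u)$. We let operators act on $F$ coordinatewise, and sum inner products and squared norms over the coordinates. Thus $\norm F=1$, and the inequalities of Section~\ref{sec:spectra} apply to $F$.

\paragraph{$F$ lies mostly in $W_r$.} On each edge satisfied by $x^*$ we have $K(u,v)=p_{uv}(s_{uv})$. The SDP solution has value at least $1-\eps-t$, so
\[
\ip F{MF}=\E_{(u,v)\sim\mu}K(u,v)\ge1-2\eps-t .
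\]
By Theorem~\ref{thm:strips}, Lemma~\ref{lem:complete}, and \eqref{eq:gap},
\[
g\norm{F-Q_rF}^2\le\sum_i(1-\lambda_i)\norm{P_iF}^2\le\ip F{(I-M)F}+\eta\le2\eps+2t\le\frac{g+t}{16}+2t\le.09g .
\]
Hence $\norm{Q_rF}\ge1-\norm{F-Q_rF}\ge.7$.

\paragraph{Discarding bad vertices.} Let $G$ be the set of $u$ such that the edges violated by $x^*$ carry at most $1/4$ of the distribution $M(u,\cdot)$. By Markov's inequality, the complement of $G$ has measure at most $4\eps\le.04$. So $F'=\one_GF$ satisfies $\norm{F-F'}\le.2$, and therefore $\norm{Q_rF'}\ge.5$. By \eqref{eq:link} and Lemma~\ref{lem:lift},
\begin{equation}\label{eq:good}
\E_{\tau\sim\Pi_r}\ \E_{u,z\sim X_\tau}\big[\one_G(u)\one_G(z)K(u,z)\big]=\norm{D^k_rF'}^2\ge\frac1{8\binom kr}.
\end{equation}

\paragraph{Good vertices have satisfied edges inside the link.} For $u\in G\cap X_\tau$, Lemma~\ref{lem:stay} gives
\[
a_\tau(u)\ge M\one_{X_\tau}(u)-\tfrac14\ge\lambda_r-\tfrac14-e_\tau(u)\ge.4-e_\tau(u).
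\]
Since $a_\tau\ge0$ and $0\le K\le1$, it follows that for all $u,z\in X_\tau$,
\[
a_\tau(u)K(u,z)\ge.4\cdot\one_G(u)\one_G(z)K(u,z)-e_\tau(u).
\]
Take expectations and use \eqref{eq:good}, together with $\kappa\le2^{-k}t\le1/(100\binom kr)$:
\[
\E_{\tau\sim\Pi_r}\ \E_{u,z\sim X_\tau}\big[a_\tau(u)K(u,z)\big]\ge\frac1{20\binom kr}-\kappa\ge\frac1{25\binom kr}.
\]
This proves the proposition, and with it Theorem~\ref{thm:main}. \qed

\end{document}
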